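\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{One linear factor suffices in the Nash--Tognoli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V$ be any real algebraic set. We prove that a regular injective immersion of a compact real algebraic set into $V\times\R$ becomes a biregular isomorphism onto an algebraic subset after an arbitrarily small change of its last coordinate alone. Consequently, for nonsingular $V$, a compact submanifold of $V\times\R$ can be approximated by nonsingular algebraic subsets if and only if its bordism class is algebraic. The same holds in the complement of the zero section of a line bundle. This extends a theorem of Banecki from $\R^n$ and codimension at least two to these ambient spaces and all codimensions. The factor $\R$ can be neither dropped nor replaced by a circle.
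\end{abstract}
\maketitle

\section{Introduction}
All manifolds below are smooth, have pure dimension and have empty boundary. A regular map $j:W\to Y$ of real algebraic sets is called an \emph{algebraic embedding} if $j(W)$ is Zariski closed in $Y$ and $j:W\to j(W)$ is a biregular isomorphism.

By the work of Nash \cite{Nash} and Tognoli \cite{Tognoli}, a compact submanifold $M\subset\R^n$ with $n>2\dim M$ can be approximated by nonsingular algebraic subsets. Akbulut and King \cite{AK92} removed the bound on $n$, at the price of either allowing additional singular points or passing to $\R^{n+1}$. Banecki recently showed that neither concession is needed. He deduced this from the following theorem, which he conjectured to hold for $n=\dim W+1$ too.

\begin{thm}[{\cite[Theorem 1.4]{Ban1}}]\label{thm:Ban}
Let $W$ be a nonsingular compact real algebraic set and let $n\geq\dim W+2$. Every smooth embedding $W\to\R^n$ is a $\mathcal C^\infty$-limit of algebraic embeddings whose images have nonsingular Zariski closure in $\C^n$.
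\end{thm}

When $\R^n$ is replaced by another nonsingular real algebraic set $Y$, there is a topological obstruction. The unoriented bordism class of $M\hookrightarrow Y$ must be \emph{algebraic}, that is, represented by a regular map from a nonsingular compact real algebraic set. For compact $Y$, Benoist proved that this condition is sufficient if $2\dim M<\dim Y$, and that it is not sufficient in general \cite[Theorems 0.6 and 0.7]{Benoist}. By \cite[Theorem 1.21]{Ban2}, it does not even guarantee approximation by nonsingular loci of singular algebraic sets. The closest positive result known to us that has no restriction on dimensions is due to Akbulut and King:

\begin{thm}[{\cite[Theorem 2.10.8]{AKbook}}]\label{thm:AK}
Let $V$ be a nonsingular real algebraic set and let $M\subset V$ be a compact submanifold whose bordism class is algebraic. Then $M\times\{0\}$ can be approximated in $V\times\R$ by nonsingular loci of possibly singular algebraic subsets.
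\end{thm}

We solve the approximation problem in $V\times\R$ completely. The submanifold need not lie in $V\times\{0\}$, and no singular points remain. For an algebraic line bundle $L$, write $L^\times$ for the complement of its zero section.

\begin{thm}\label{thm:NT}
Let $V$ be a nonsingular real algebraic set. Let $Y$ be either $V\times\R$ or $L^\times$, where $L$ is an algebraic line bundle over $V$. A compact submanifold of $Y$ can be approximated by nonsingular algebraic subsets of $Y$ if and only if its bordism class is algebraic.
\end{thm}

\begin{rem}
If $V$ is a product of projective spaces, all bordism classes are algebraic \cite[p.~103]{BT}, so every compact submanifold of $V\times\R$ can be approximated. In contrast, this fails in $\R P^{2^{k+1}-1}\times\R P^1$ for all $k\geq1$ \cite[Theorem 0.8]{Benoist}. Thus the factor $\R$ cannot be replaced by a circle.
\end{rem}

Theorem \ref{thm:NT} comes from a statement about maps, in which singularities are allowed on both sides. A regular map is an \emph{injective immersion} if it is injective and its differential is injective on every Zariski tangent space. On a nonsingular compact set this just means that it is a smooth embedding.

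\begin{thm}\label{thm:main}
Let $V$ and $W$ be real algebraic sets, with $W$ compact.
\begin{enumerate}
\item Let $(\theta,g):W\to V\times\R$ be a regular injective immersion. Then $g$ can be approximated in the $\mathcal C^\infty$-topology by regular functions $g'$ for which $(\theta,g'):W\to V\times\R$ is an algebraic embedding.
\item Let $L$ be an algebraic line bundle over $V$ and let $i:W\to L^\times$ be a regular injective immersion. Then the constant $1$ can be approximated in the $\mathcal C^\infty$-topology by regular functions $\lambda$ for which $\lambda i:W\to L^\times$ is an algebraic embedding.
\end{enumerate}
\end{thm}

The map $\theta$ is left unchanged. This is what allows $V$ to be arbitrary, since a regular map into $V$ may have no nontrivial regular deformations. For $V=\R^{n-1}$, the theorem says that all coordinates but one can be kept fixed.

\begin{proof}[Proof that Theorem \ref{thm:main} implies Theorem \ref{thm:NT}]
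The condition is necessary because close maps are homotopic. Conversely, suppose that the class of $M\hookrightarrow Y$ is algebraic. The relative Nash--Tognoli theorem (\cite[Proposition 4.1]{BT}, \cite[Theorem 2.8.4]{AKbook}) then gives a nonsingular compact real algebraic set $W$, a diffeomorphism $\chi:M\to W$ and a regular map $i:W\to Y$ such that $i\circ\chi$ is as close to the inclusion as we wish. In particular $i$ is a smooth embedding. By Theorem \ref{thm:main} there is an algebraic embedding $j$ close to $i$, and $j(W)$ is the required approximation.
\end{proof}

We record three further consequences.

\begin{cor}\label{cor:regular}
Let $Y$ be as in Theorem \ref{thm:NT} and let $W$ be a nonsingular compact real algebraic set. A smooth embedding $W\to Y$ can be approximated by algebraic embeddings if and only if it can be approximated by regular maps.
\end{cor}
\begin{proof}
A regular map close to a smooth embedding is an injective immersion, so Theorem \ref{thm:main} applies to it.
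\end{proof}

\begin{cor}\label{cor:Rn}
Theorem \ref{thm:Ban} holds for every $n>\dim W$.
\end{cor}
\begin{proof}
By the Weierstrass theorem and Corollary \ref{cor:regular} with $V=\R^{n-1}$, the given embedding can be approximated by algebraic embeddings. The nonreal singular points of their Zariski closures are removed in Lemma \ref{lem:smooth}.
\end{proof}

\begin{cor}\label{cor:groups}
Let $G$ be a linear algebraic group over $\R$ such that $G(\R)$ is not compact. Then Theorem \ref{thm:NT} and Corollary \ref{cor:regular} hold for $Y=G(\R)$.
\end{cor}
\begin{proof}
An anisotropic reductive group has compact real locus \cite[Theorem 3.1]{PR}, so $G$ has a closed subgroup $H$ isomorphic to $\mathbb G_a$ or $\mathbb G_m$. The quotient $G/H$ is smooth and quasi-projective, so its real locus $V$ lies in an affine open subset. Over this subset the $H$-torsor $G\to G/H$ is trivial if $H=\mathbb G_a$, and is the complement of the zero section of a line bundle if $H=\mathbb G_m$. Hence $G(\R)$ is isomorphic to $V\times\R$ or to some $L^\times$.
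\end{proof}

\begin{rem}
Corollary \ref{cor:regular} fails for the compact group $S^1\times S^1$, and Corollary \ref{cor:Rn} fails for proper embeddings of noncompact $W$. See Section \ref{sec:ex}.
\end{rem}

One question is left open. For nonsingular $W$ and general $V$, we do not know whether the image in Theorem \ref{thm:main}(1) can be chosen with nonsingular Zariski closure in $V_\C\times\C$. We obtain nonsingularity at the nonreal points only in Corollary \ref{cor:Rn}, where all coordinates may be changed.

\section{Preliminaries}
\subsection{Algebraic sets and regular maps}
Our terminology follows \cite{BCR}. The Zariski closure in $\C^m$ of a real algebraic set $X\subset\R^m$ is denoted by $X_\C$. We call $X$ nonsingular if $X_\C$ is smooth of dimension $\dim X$ at each point of $X$. The Zariski tangent space $T_xX$ is the common kernel of the differentials at $x$ of the polynomials vanishing on $X$. A Zariski open subset of a real algebraic set is isomorphic to a real algebraic set and is treated as one. An algebraic line bundle over $V$ is a set
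\[
L=\{(v,y)\in V\times\R^r:\Pi(v)y=y\},
\]
where $\Pi$ is a regular map from $V$ to the idempotent $r\times r$ matrices of rank one.

If $Z\subset\C^m$ is an algebraic set defined over $\R$, then $\R[Z]$ denotes the ring of restrictions to $Z$ of real polynomials. Summing the squares of real equations of $Z$ gives a real polynomial that vanishes on $Z$ and is positive on $\R^m\setminus Z$. We use this without further mention. Finite morphisms are proper in the Euclidean topology and have Zariski closed images.

Real and imaginary parts of vectors are taken coordinatewise. For $\lambda\in\C$ and $y\in\C^r$ we have
\begin{equation}\label{eq:im}
\|\im(\lambda y)\|\geq\re\lambda\,\|\im y\|-|\im\lambda|\,\|y\|.
\end{equation}
On any bounded subset of $\C^m$, a real polynomial $P$ satisfies $|\im P(z)|\leq C\|\im z\|$ for some constant $C$.

\subsection{Approximation on compact sets}
Let $K\subset\R^m$ be compact. A rational function whose denominator has no zero on $K$ is \emph{small along $K$} if it agrees near $K$ with a smooth function on $\R^m$ whose derivatives, up to a prescribed order, are bounded by a prescribed positive number. Two regular maps on $K$ are \emph{close} if the components of their difference have small representatives. Whenever we speak of approximation, the order and the bound can be prescribed arbitrarily.

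This notion is compatible with sums, products and inverses of nonvanishing functions. It is also compatible with composition with fixed regular maps, so it is invariant under biregular isomorphisms. It implies closeness in the $\mathcal C^\infty$-topology of \cite[Section 2.2]{Ban1}, which is the usual one when $K$ is a manifold.

\begin{obs}\label{obs:open}
Let $W$ be a compact real algebraic set and let $i:W\to\R^n$ be a regular injective immersion. Then so is every regular map sufficiently close to $i$.
\end{obs}
\begin{proof}
The pairs $(w,\xi)$, with $\xi$ a unit vector in $T_wW$, form a compact set. This set contains all limits of secant directions of $W$. Hence there is $c>0$ such that $\|d_wi(\xi)\|\geq c\|\xi\|$ for $\xi\in T_wW$ and $\|i(w)-i(w')\|\geq c\|w-w'\|$ for $w,w'\in W$. A perturbation with Lipschitz constant less than $c/2$ preserves both inequalities with $c/2$ in place of $c$.
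\end{proof}

\subsection{Preliminary results}
The first lemma is a form of \cite[Lemma 10]{AK92} and \cite[Observation 2.4]{Ban1}.

\begin{lem}\label{lem:conductor}
Let $Z\subset\C^m$ be an algebraic set and $F:Z\to\C^n$ a finite polynomial map, both defined over $\R$. Let $W\subset Z\cap\R^m$. Suppose that for every $w\in W$ we have $F^{-1}(F(w))=\{w\}$ and $d_wF$ is injective on $T_wZ$. Then there is a real polynomial $p$, positive on $F(W)$, such that
\[
(p\circ F)\cdot\R[Z]\subset\R[F_1,\dots,F_n].
\]
In particular $F$ is injective on $\{p\circ F\neq0\}$, and the inverse of $F|_W$ is regular.
\end{lem}
\begin{proof}
The quotient $Q=\R[Z]/\R[F_1,\dots,F_n]$ is a finite module over $\R[y_1,\dots,y_n]$. Let $\mathfrak m$ be the maximal ideal of a point $F(w)$ with $w\in W$. By assumption the scheme-theoretic fibre over this point is the reduced point $w$. Thus $\R[Z]=\R+\mathfrak m\R[Z]$, and so $Q=\mathfrak mQ$. By Nakayama's lemma the annihilator of $Q$ is not contained in $\mathfrak m$. Let $p$ be the sum of the squares of generators of this annihilator. The last assertion follows by applying the inclusion to the coordinate functions of $\C^m$.
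\end{proof}

The second lemma is a variant of \cite[Theorem 8]{AK92}. We need an additional bound on imaginary parts, so we include a proof. It follows the method of \cite[Lemma 2.2]{Ban1}.

\begin{lem}\label{lem:approx}
Let $\theta:\C^m\to\C^l$ be a polynomial map defined over $\R$. Let $T\subset\theta^{-1}(\R^l)$ be compact and invariant under conjugation, and let $K\subset T\cap\R^m$ be compact. Assume that for each fibre $T^v=T\cap\theta^{-1}(v)$, the set $T^v\setminus K$ is finite and some real linear form $\ell_v$ is injective on $T^v$. Let $\psi:T\to\R$ be continuous, zero on $K$, and such that $\psi(\bar z)=\psi(z)$. Then for every $\eps>0$ there is a real polynomial $P$, arbitrarily small along $K$, such that
\[
|P(z)-\psi(z)|<\eps\quad\text{and}\quad|\im P(z)|\leq\eps\|\im z\|\qquad\text{for }z\in T.
\]
\end{lem}
\begin{proof}
Fix $v\in\theta(T)$. The set $\ell_v(T^v)$ is the disjoint union of the compact set $\ell_v(T^v\cap K)\subset\R$ and a finite set. Cover the former by the interiors of finitely many closed rectangles, and surround each point of the latter by a small closed disc. We do this so that the pieces are pairwise disjoint and their union $\Omega_v$ is invariant under conjugation. Let $\chi_v:\Omega_v\to\R$ be zero on the rectangles and equal to $\psi(z)$ on the disc around $\ell_v(z)$.

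By compactness, $v$ has an open neighbourhood $O_v\subset\R^l$ with the following property. For $z\in T\cap\theta^{-1}(O_v)$, the point $\ell_v(z)$ is interior to $\Omega_v$, we have $|\chi_v(\ell_v(z))-\psi(z)|<\eps/2$, and $\ell_v(z)$ lies in one of the rectangles if $z\in K$. Choose finitely many smooth functions $\varphi_v\geq0$, compactly supported in the respective sets $O_v$, whose sum is $1$ on $\theta(T)$.

By Runge's theorem, $\chi_v$ is a uniform limit on $\Omega_v$ of polynomials $\eta_v$. After symmetrisation we may take them real. On compact subsets of the interior of $\Omega_v$ all derivatives of $\eta_v$ tend to zero. Hence $|\im\eta_v(t)|\leq o(1)\,|\im t|$ uniformly on such subsets: near the real axis integrate $\eta_v'$ from $\re t$ to $t$, and away from it use $\im\eta_v\to0$. Consider the function
\[
\sum_v\varphi_v(\theta(z))\,\eta_v(\ell_v(z))
\]
on $\theta^{-1}(\R^l)$. For good enough $\eta_v$ it satisfies the two required inequalities with $3\eps/4$ in place of $\eps$. It also tends to zero, with all derivatives, on a fixed neighbourhood of $K$ in $\R^m$. Indeed, near each point of $K$ and for each $v$, either $\varphi_v\circ\theta$ vanishes or $\ell_v$ takes values in the interior of a rectangle.

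Now fix the $\eta_v$ and replace each $\varphi_v$ by a real polynomial that is $\mathcal C^\infty$-close to it on a large ball. The new factors are still real on $T$, and $|\im\eta_v(\ell_v(z))|\leq C\|\im z\|$ on $T$. So the estimates persist, and the resulting sum is the required polynomial.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
The Zariski closure of the image of $W$ usually has unwanted real points, which are images of nonreal points of the complexification. We first move them off the image of $W$ by the shifting method of \cite{AK92}. In \cite{Ban1} they are then sent to infinity by adding $\eps/p$ to one coordinate, where $p$ is a polynomial in the other coordinates. This requires their projection to miss that of $W$, and arranging it takes a second free direction. We use instead a denominator that is a function on the complexification itself. In general such a denominator creates new real points. The new ingredient, Lemma \ref{lem:horner}, provides one that is so nearly real that this does not happen.

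We treat the two parts of the theorem together. Let $V\subset\R^l$. In part (2), write $L\subset V\times\R^r$ and $i=(\theta,h)$. In part (1), choose $t_0\in\R$ with $g+t_0>0$ on $W$, and put $r=1$, $L=V\times\R$ and $h=1/(g+t_0)$. In both cases
\[
(\theta,h):W\to L^\times
\]
is a regular injective immersion. By \emph{rescaling} $h$ we mean multiplying it by a regular function arbitrarily close to $1$. By Observation \ref{obs:open}, the map $(\theta,h)$ remains an injective immersion.

\begin{lem}\label{lem:qf}
There is an affine Zariski open neighbourhood $U$ of $W$ in $W_\C$, defined over $\R$, on which $\theta$ and $h$ are regular and $\theta$ has finite fibres.
\end{lem}
\begin{proof}
Start with a neighbourhood $U$ on which $\theta$ and $h$ are regular. Fix $v\in V$ and let $E=\theta^{-1}(v)\subset U$. After clearing denominators, the identity $\Pi(\theta)h=h$ extends from $W$ to $U$. So $h$ maps $E$ into the complexification of the line $L_v$.

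For $w\in E\cap W$, the differential of $h$ is injective on $T_wE$, so $\dim T_wE\leq1$. Thus either $w$ is isolated in $E$, or $E$ is a smooth curve at $w$ and $h$ is a local isomorphism onto the complexified line. The points of the second kind form a compact set, and its image under $h$ is open in $L_v\cong\R$. Hence there are no such points.

The points of $U$ that are not isolated in their fibre form a Zariski closed set \cite[13.1.3]{EGA}. It is defined over $\R$ and we have just seen that it misses $W$. It remains to remove the zeros of a real polynomial that vanishes on this set and is positive on $W$.
\end{proof}

Let $\sigma:\R^l\to S^l\subset\R^{l+1}$ be the inverse of stereographic projection and put $\vartheta=\sigma\circ\theta$. After shrinking $U$, the map $\vartheta$ is regular on $U$ and has finite fibres. By Zariski's main theorem \cite[8.12.6]{EGA}, we may identify $U$ with a dense open subset of an algebraic set $Z\subset\C^m$ so that $\vartheta$ extends to a finite polynomial map $\vartheta:Z\to\C^{l+1}$, everything being defined over $\R$. From now on we regard $W$ as a subset of $Z\cap\R^m$. Choose $s\in\R[Z]$ vanishing on $Z\setminus U$ and positive on $W$. Then
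\begin{equation}\label{eq:W}
W=\{z\in Z\cap\R^m:s(z)\neq0\}.
\end{equation}
For large $k$, the map $s^kh$ agrees near $W$ with an element of $\R[Z]^r$. Approximating $s^{-k}$ near $W$ by a polynomial, we see that after rescaling we may assume $h\in\R[Z]^r$.

Define
\[
T=\{z\in Z:\vartheta(z)\in\R^{l+1}\},\qquad T_\delta=\{z\in T:\dist(z,W)\leq\delta\}.
\]
The identity $\sum\vartheta_i^2=1$ holds on $Z$ and $\vartheta$ is proper. So $T$ is a compact semialgebraic set, invariant under conjugation.

\begin{lem}\label{lem:near}
For all small $\delta>0$ we have $T_\delta\cap\R^m=W$, and there is $c>0$ such that $\|\im h(z)\|\geq c\|\im z\|$ for $z\in T_\delta$.
\end{lem}
\begin{proof}
The first assertion follows from \eqref{eq:W}. If the second fails, there are nonreal points $z_\nu\in T$ converging to some $w\in W$ such that $\im h(z_\nu)/\|\im z_\nu\|\to0$ and $\im z_\nu/\|\im z_\nu\|$ tends to a unit vector $\xi$. For every real polynomial $G$,
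\[
\im G(z_\nu)/\|\im z_\nu\|\longrightarrow d_wG(\xi).
\]
Apply this to the equations of $Z$ and to the components of $\vartheta$ and $h$. We find that $\xi\in T_wZ$ and $d_w(\vartheta,h)(\xi)=0$. Since $Z$ and $W_\C$ coincide near $w$, this contradicts the fact that $(\vartheta,h)$ is an immersion on $W$.
\end{proof}

The next lemma is the shifting step, in multiplicative form.

\begin{lem}\label{lem:shift}
After rescaling $h$ by an element of $\R[Z]$, we may assume that each $w\in W$ is the only point of $Z$ mapped by $(\vartheta,h)$ to $(\vartheta(w),h(w))$.
\end{lem}
\begin{proof}
Take $\delta$ and $c$ from Lemma \ref{lem:near}. Put $H=\max_T\|h\|$ and choose $0<\eta<1$ with $4\eta H<\min_W\|h\|$. The fibres of $\vartheta$ are finite, so Lemma \ref{lem:approx} applies with $K=W$ and
\[
\psi(z)=(1-\eta)\min\{1,\dist(z,W)/\delta\}.
\]
Let $P$ be the resulting polynomial for some $\eps<\min\{\eta/2,\,\eta c/(2H)\}$, and put $\lambda=1-P$. Then $\lambda$ is close to $1$ on $W$ and $\re\lambda\geq\eta/2$ on $T$.

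For $z\in T\setminus T_\delta$ we have $|\lambda(z)|\leq2\eta$, whereas $\lambda\geq1/2$ on $W$. Hence $\|\lambda(z)h(z)\|<\min_W\|\lambda h\|$. For $z\in T_\delta\setminus W$, inequality \eqref{eq:im} gives
\[
\|\im(\lambda(z)h(z))\|\geq(\eta c/2-\eps H)\|\im z\|>0.
\]
So $\lambda h$ does not map any point of $T\setminus W$ into $(\lambda h)(W)$. A point of $Z$ lying over $\vartheta(W)$ belongs to $T$, and $(\vartheta,\lambda h)$ is injective on $W$. The lemma follows.
\end{proof}

We come to the key step. For $q\in\R[Z]$, the function $|q|^2$ on $T$ is nonnegative and has the same zeros as $q$, but it need not belong to $\R[Z]$. The following lemma gives a polynomial substitute.

\begin{lem}\label{lem:horner}
Let $q\in\R[Z]$, let $e\geq1$ be an integer and let $\kappa>0$. There is $b\in q\,\R[Z]$ such that, at every point of $T$ where $q\neq0$,
\[
\re b>0\quad\text{and}\quad|\im b|\leq\kappa|q|^e\re b.
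\]
\end{lem}
\begin{proof}
Since $\vartheta$ is finite, $q$ satisfies a monic equation, of some degree $N$, whose coefficients are real polynomials in $\vartheta$. These coefficients are real on $T$. Put $t=\tau q$ with $\tau>0$ small. Then
\[
t^N+a_1t^{N-1}+\dots+a_N=0,
\]
where the $a_k\in\R[Z]$ are real on $T$, and $|t|\leq1/2$ and $|a_k|\leq1$ on $T$. Following Horner's scheme, define
\[
c_1=t,\qquad c_{k+1}=t(c_k+a_k)\quad(1\leq k\leq N).
\]
The equation of $t$ gives $c_{N+1}=0$. All estimates below are on $T$. By induction, $|c_k|\leq2|t|\leq1$. As $a_k$ is real, $|t|\,|\im c_k|\leq|c_{k+1}|$. Therefore
\begin{equation}\label{eq:horner}
|c_k|\,|\im c_k|\leq2|c_{k+1}|.
\end{equation}

Fix an even integer $D\geq e+2$, put $n_k=D^{N+1-k}$, and set
\[
b=\sum_{k=1}^Nc_k^{n_k}\in q\,\R[Z],\qquad\mu=\sum_{k=1}^N|c_k|^{n_k}.
\]
For $x\in\C$ and even $n$, comparing both $x^n$ and $|x|^n$ with $(\re x)^n$ gives
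\[
\bigl|x^n-|x|^n\bigr|\leq2n|x|^{n-1}|\im x|.
\]
We also have $|c_k|\leq\mu^{1/n_k}$ and $|c_{k+1}|\leq\mu^{D/n_k}$ for $1\leq k\leq N$. Together with \eqref{eq:horner}, this yields
\[
\bigl|c_k^{n_k}-|c_k|^{n_k}\bigr|\leq4n_k\,|c_k|^{D-2}\cdot|c_k|^{n_k-D}|c_{k+1}|\leq4n_k\,(2|t|)^{D-2}\mu.
\]
Summing over $k$, we obtain
\[
|b-\mu|\leq4ND^N(2\tau|q|)^{D-2}\mu.
\]
The numbers $N$ and $D$ do not depend on $\tau$, and $q$ is bounded on $T$. So for small $\tau$,
\[
|b-\mu|\leq\tfrac12\min\{1,\kappa|q|^e\}\,\mu.
\]
Hence $\re b\geq\mu/2$ and $|\im b|\leq\kappa|q|^e\re b$. Finally, $\mu\geq|t|^{n_1}>0$ wherever $q\neq0$.
\end{proof}

\begin{lem}\label{lem:kill}
Assume that $h$ is as in Lemma \ref{lem:shift}. There is $b\in\R[Z]$, with $b>0$ on $W$ and $\re b\geq0$ on $T$, such that for all small $\eps>0$ the function
\[
\lambda=\frac{b}{b+\eps}
\]
has the following property: for every $z\in T\setminus W$, the vector $\lambda(z)h(z)$ is either zero or nonreal.
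\end{lem}
\begin{proof}
The map $(\vartheta,h)$ is finite because $\vartheta$ is. Let $p$ be the polynomial given for it by Lemma \ref{lem:conductor}, and put $q=s\cdot p(\vartheta,h)$. Then $q>0$ on $W$. We claim that
\begin{equation}\label{eq:zeros}
z\in T\setminus W\ \text{ and }\ h(z)\in\R^r\quad\Longrightarrow\quad q(z)=0.
\end{equation}
If $z$ is real, then $s(z)=0$ by \eqref{eq:W}. If not, $z$ and $\bar z$ are distinct points with the same image under $(\vartheta,h)$, so $p(\vartheta(z),h(z))=0$. This proves the claim.

Choose $\delta$ and $c$ as in Lemma \ref{lem:near} for the present $h$, with $\delta$ so small that $q$ has no zero on $T_\delta$. The set $T'=\{z\in T:\dist(z,W)\geq\delta\}$ is compact and semialgebraic. By \eqref{eq:zeros} and the {\L}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, there are an integer $e\geq1$ and a constant $C>0$ such that
\[
|q|^e\leq C\|\im h\|\quad\text{on }T'.
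\]
Put $H=\max_T\|h\|$, and take $b$ from Lemma \ref{lem:horner} with $\kappa=1/(2CH)$. On $T$ we have
\begin{equation}\label{eq:lambda}
\re\lambda=\frac{|b|^2+\eps\re b}{|b+\eps|^2},\qquad\im\lambda=\frac{\eps\im b}{|b+\eps|^2}.
\end{equation}

Let $z\in T'$. If $q(z)=0$, then $\lambda(z)=0$. Otherwise $\im h(z)\neq0$ and $\re\lambda(z)>0$, and \eqref{eq:lambda} gives, at $z$ and for every $\eps>0$,
\[
|\im\lambda|\leq\kappa|q|^e\re\lambda\leq\frac{\|\im h\|}{2H}\re\lambda.
\]
By \eqref{eq:im}, $\|\im(\lambda h)\|\geq\frac12\re\lambda\,\|\im h\|>0$ at $z$.

On $T_\delta$ the function $|b|$ is bounded away from zero. So \eqref{eq:lambda} shows that, for small $\eps$, we have $\re\lambda\geq1/2$ and $|\im\lambda(z)|\leq C'\eps\|\im z\|$ there, with $C'$ independent of $\eps$. For $z\in T_\delta\setminus W$ and small $\eps$, inequality \eqref{eq:im} then gives
\[
\|\im(\lambda(z)h(z))\|\geq(c/2-C'\eps H)\|\im z\|>0.\qedhere
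\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda$ from Lemma \ref{lem:kill}. Since $b>0$ near $W$ in $\R^m$, the function $\lambda$ is as close to $1$ on $W$ as we wish when $\eps$ is small. In particular $(\vartheta,\lambda h)$ is an injective immersion on $W$.

The function $b+\eps$ has no zero on $T$. So the image under $\vartheta$ of its zero set in $Z$ is an algebraic set defined over $\R$ and without real points. Choose a real polynomial $a$ that vanishes on this image and is positive on $\R^{l+1}$. By the Nullstellensatz, after replacing $a$ by a power, $b+\eps$ divides $a(\vartheta)$ in $\R[Z]$. Therefore
\[
\tilde h=a(\vartheta)\lambda h\in\R[Z]^r.
\]
Put $F=(\vartheta,\tilde h)$ and $\Omega=\R^{l+1}\times(\R^r\setminus\{0\})$. The map $F:Z\to\C^{l+1+r}$ is finite, and $F^{-1}(\Omega)=W$ by Lemma \ref{lem:kill}. Hence $F(W)=F(Z)\cap\Omega$ is Zariski closed in $\Omega$. On $W$, the maps $F$ and $(\vartheta,\lambda h)$ differ by the biregular automorphism $(v,y)\mapsto(v,a(v)y)$ of $\Omega$. So $F|_W$ is an injective immersion, and its inverse is regular by Lemma \ref{lem:conductor}. We conclude that $F|_W$, and with it $(\vartheta,\lambda h)$, is an algebraic embedding into $\Omega$.

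The map $\sigma$ is a biregular isomorphism onto an open subset of $S^l$. It follows that $(\theta,\lambda h)$ is an algebraic embedding into $\R^l\times(\R^r\setminus\{0\})$. Its image lies in $L^\times$, and $\lambda h$ was obtained from the original $h$ by finitely many rescalings. This proves (2).

In part (1) we have $r=1$, and $(\vartheta,1/(\lambda h))$ is also an algebraic embedding into $\Omega$. We check that its image is closed in $\R^{l+1}\times\R$. As $\vartheta$ is finite, there is an equation
\[
\tilde h^N+\alpha_1(\vartheta)\tilde h^{N-1}+\dots+\alpha_N(\vartheta)=0
\]
with real polynomials $\alpha_k$. Since $1/(\lambda h)=a(\vartheta)/\tilde h$, the image lies in the algebraic set
\[
\{(v,y)\in\R^{l+1}\times\R:a(v)^N+\alpha_1(v)a(v)^{N-1}y+\dots+\alpha_N(v)y^N=0\}.
\]
This set is contained in $\Omega$, because $a>0$. So the image is indeed Zariski closed in $\R^{l+1}\times\R$. Pulling back by $\sigma$ as before, we see that $g'=1/(\lambda h)-t_0$ has the properties required in (1).
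\end{proof}

\section{Nonsingular complexifications}
The following lemma completes the proof of Corollary \ref{cor:Rn}. The argument is that of \cite[Lemma 3.3 and proof of Theorem 1.4]{Ban1}, adapted to cover hypersurfaces.

\begin{lem}\label{lem:smooth}
Let $Y\subset\R^n$ be a nonsingular compact algebraic set with $\dim Y<n$. Its inclusion can be approximated by algebraic embeddings $Y\to\R^n$ whose images have nonsingular Zariski closure in $\C^n$.
\end{lem}
\begin{proof}
We may assume $n\geq2$. The singular locus $S$ of $Y_\C$ has no real points, and $\dim S\leq n-2$. Let $G$ be a nonzero real polynomial vanishing on $Y$, and let $d$ be its degree. Write the coordinates as $(x_1,x_2,u)$. After a generic linear change close to the identity, $u|_S$ is finite and $G$ contains the monomial $x_2^d$.

Let $\pi=(x_1,u)$ and consider the compact sets
\[
R=\{z\in S:u(z)\in u(Y)\},\qquad R_0=\{z\in R:x_2(z)\in\R\}.
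\]
Since $S$ has no real points, $\pi(R_0)$ has none either, so it misses $\pi(Y)$. Choose $C>\max_{R\cup Y}|x_2|$. On $\pi(R\cup Y)$ choose a continuous, conjugation invariant real function $\psi$ that is zero on $\pi(Y)$ and equal to $4C$ on an open neighbourhood $O$ of $\pi(R_0)$. By compactness, $|\im x_2|\geq c>0$ on $R\setminus\pi^{-1}(O)$.

Apply Lemma \ref{lem:approx} to the set $\pi(R\cup Y)$, with $K=\pi(Y)$, $\theta=u$ and $\ell_v=x_1$. We get a real polynomial $P(x_1,u)$, small along $\pi(Y)$, with $|P-\psi|<\min\{c,C\}$. Adding a tiny multiple of a high power of $x_1$, we may assume that $P$ has degree $M\geq2$ in $x_1$ and constant leading coefficient. Let $Y'$ and $S'$ be the images of $Y$ and $S$ under the polynomial automorphism
\[
(x_1,x_2,u)\mapsto(x_1,x_2+P(x_1,u),u).
\]
On $Y$ the value $x_2+P$ is real and of modulus less than $2C$. On $R$ it is either nonreal or of modulus greater than $2C$. Thus $\pi'=(x_2,u)$ satisfies $\pi'(S')\cap\pi'(Y')=\emptyset$. Moreover $G(x_1,x_2-P,u)$ has degree $Md$ in $x_1$ and constant leading coefficient, so $\pi'$ is finite on $Y'_\C$.

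It follows that $\pi'(S')$ is algebraic. Choose a real polynomial $p(x_2,u)$ that vanishes on it and is positive on $\pi'(Y')$. The map
\[
\Psi(x_1,x_2,u)=(x_1+\eps/p(x_2,u),x_2,u)
\]
is an automorphism of $\{p\neq0\}$ defined over $\R$. For small $\eps>0$ it is close to the identity on $Y'$. The set $X=\Psi(Y'_\C\setminus\{p=0\})$ is nonsingular and Zariski closed in $\{p\neq0\}$. It has no limit point in $\{p=0\}$, because $x_1$ stays bounded on $Y'_\C$ as long as $(x_2,u)$ does. Hence $X$ is Zariski closed in $\C^n$. Its real locus is $\Psi(Y')$, which is Zariski dense in it. This proves the lemma.
\end{proof}

\section{Examples}\label{sec:ex}
The first example is an elementary case of the double point obstruction used in \cite{Benoist}.

\begin{ex}
Let $W=S^1\cong\R P^1$ and $Y=\R P^1\times\R P^1$. The inclusion $S^1\subset\R^2\subset Y$ is a regular injective immersion and is null-homotopic. We show that no algebraic embedding $j:W\to Y$ is null-homotopic.

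Such a map would extend to a birational morphism from $\C P^1$ onto a curve $\Gamma\subset\C P^1\times\C P^1$ that is nonsingular at all its real points. The two components of $j$ have topological degree zero, so their algebraic degrees $d_1,d_2$ are even. The arithmetic genus $(d_1-1)(d_2-1)$ of $\Gamma$ is therefore odd. As $\Gamma$ is rational, this number is the sum of the $\delta$-invariants of its singular points. These points are nonreal and come in conjugate pairs, so the sum is even, a contradiction.
\end{ex}

\begin{ex}
Let $\Gamma\subset\R P^2$ be the irreducible quartic $y^2z^2=x^4+x^2z^2$ and let $W=\R P^2\setminus\Gamma$. The closure of the branch $y=x\sqrt{1+x^2}$ is a noncontractible simple loop in $\Gamma$, so $W$ is diffeomorphic to an open subset of the plane. The graph of a proper function then gives a proper smooth embedding $W\to\R^3$.

However, $W$ has no algebraic embedding into $\R^3$. The image would be a nonsingular hypersurface, and so $W$ would carry a nowhere vanishing regular $2$-form. As a rational form on the projective plane, this form has a divisor of degree $-3$. So it has a zero or a pole along some irreducible real curve of odd degree. That curve has infinitely many real points, and they must all lie on $\Gamma$. By B\'ezout's theorem the curve is $\Gamma$, which has even degree, a contradiction.
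\end{ex}

\end{document}
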